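\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\def\ZZ{{\mathbb Z}}
\def\hei{{\rm ht}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{Pollard's inequality in arbitrary groups and the minimal number of carries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Shao, and Soundararajan conjectured that balanced digits minimize the number of carries in addition modulo $m^2$, and Alon confirmed this when $m$ is an odd prime. We prove the conjecture for every base and determine all optimal digit sets. We also extend Pollard's inequality from groups of prime order to arbitrary groups. Both inequalities are special cases of a sharp bound for the number of solutions of $uvw=1$ in three finite subsets of a group. The proofs attach a subadditive height to a finite set and study its lowest elements; for digit sets, this adapts a method that Tsuchiya used to classify Gorenstein simplices.
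\end{abstract}

\section{Introduction}

A basic question in additive combinatorics is how strongly the products of two finite sets can concentrate. In the integers the extreme case is a pair of intervals. One expects that no other group allows more concentration, unless a finite subgroup is responsible. We prove a sharp form of this principle, and we apply it to carries.

We first fix some terminology. For finite subsets $A,B$ of a group $G$ and $g\in G$, put
\[
r_{A,B}(g)=|\{(u,v)\in A\times B: uv=g\}|.
\]
Let $p(G)$ be the least order of a nontrivial finite subgroup of $G$, with $p(G)=\infty$ if $G$ is torsion-free. Pollard \cite{Pollard} proved that, if $G$ has prime order, then
\begin{equation}\label{eq:pollard}
\sum_{g\in G}\min\{r_{A,B}(g),t\}\ \ge\ t\min\{p(G),\,|A|+|B|-t\}
\end{equation}
for all integers $1\le t\le\min\{|A|,|B|\}$. The case $t=1$ is the Cauchy--Davenport theorem, and it holds in every group by work of Kemperman \cite{Kemperman}. Dicks and Ivanov \cite{DI} proved the case $t=2$ in every group. For abelian groups and all $t$, versions of \eqref{eq:pollard} with an error term depending on a subgroup are due to Green and Ruzsa \cite{GR}, Hamidoune and Serra \cite{HS}, and Grynkiewicz \cite{Grynkiewicz}. For $t\ge3$ we know of no earlier proof of \eqref{eq:pollard} for all groups, or even for all torsion-free groups.

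A \emph{digit set} in base $m\ge2$ is a set $X\subset\ZZ/m^2\ZZ$ which contains exactly one element of each residue class modulo $m$. A pair $(u,v)\in X\times X$ is a \emph{carry} if $u+v\notin X$. The usual digits $0,\ldots,m-1$ have $m(m-1)/2$ carries, whereas the \emph{balanced digits}
\[
X_m=\{-\lfloor (m-1)/2\rfloor,\ldots,\lfloor m/2\rfloor\}
\]
have $\lfloor m^2/4\rfloor$. Diaconis, Shao, and Soundararajan \cite{DSS} conjectured that balanced digits are optimal, and proved this asymptotically for large prime bases. Alon \cite{Alon} deduced the conjecture for odd prime bases from Pollard's work. Monopoli \cite{Monopoli} treated further bases and obtained an asymptotic bound in general.

Our first two results settle these two problems.

\begin{Theorem}\label{thm:carries}
For every $m\ge2$, a digit set $X$ in base $m$ has at least $\lfloor m^2/4\rfloor$ carries. Equality holds if and only if $X=gX_m$ for a unit $g$ of $\ZZ/m^2\ZZ$.
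\end{Theorem}

\begin{Theorem}\label{thm:pollard}
Let $A,B$ be finite subsets of any group $G$, and let $t$ be an integer with $1\le t\le\min\{|A|,|B|\}$. Then \eqref{eq:pollard} holds. Moreover, there is a subgroup $K$ with $|K|<|A|+|B|$ such that
\[
\sum_{g\in G}\min\{r_{A,B}(g),t\}\ \ge\ t(|A|+|B|-t)-\frac{|K|^2}{4}.
\]
\end{Theorem}

For abelian groups, the second inequality is known from the works cited above; see \cite{HS}.

The two theorems have a common generalization. Fix a normal subgroup $H$ of $G$, and call a set \emph{separated} if its elements lie in distinct cosets of $H$. When $H=1$, every set is separated. Put
\[
R(A,B,C)=|\{(u,v,w)\in A\times B\times C: uvw=1\}|
\]
and
\[
Q(a,b,c)=\frac{2ab+2bc+2ca-a^2-b^2-c^2}{4}.
\]
If $a,b,c$ satisfy the triangle inequalities, then three centered intervals of these sizes in $\ZZ$ give $\lceil Q(a,b,c)\rceil$ solutions.

\begin{Theorem}\label{thm:main}
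Let $A,B,C$ be nonempty finite subsets of $G$, at least two of which are separated. Suppose that each of their sizes $a,b,c$ is at most the sum of the other two, and put $\sigma=(a+b+c)/2$. Then there is a subgroup $K$ with $K\cap H=1$ and $|K|<\sigma$ such that
\[
R(A,B,C)\ \le\ Q(a,b,c)+\Bigl(\min\Bigl\{\frac{|K|}{2},\ \sigma-|K|\Bigr\}\Bigr)^2 .
\]
\end{Theorem}

Carries make sense in any group extension. Let $H$ have finite index, and let $X$ be a set of coset representatives. It is proved in \cite{DSS} that the extension splits if more than $7/9$ of the pairs in $X\times X$ have their product in $X$. Theorem~\ref{thm:main} shows what happens between $3/4$ and $7/9$.

\begin{Corollary}\label{cor:extension}
Let $H$ be a normal subgroup of finite index in $G$, and let $q$ be the least value of $[G:KH]$ over all subgroups $K$ with $K\cap H=1$. For every set $X$ of coset representatives, the proportion of pairs $(u,v)\in X\times X$ with $uv\in X$ is at most
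\[
\frac34+\frac1{4q^2}.
\]
\end{Corollary}

This is attained for every odd $q$, and it improves on $7/9$ whenever $q\ge4$.

Our method for digit sets is adapted from Tsuchiya's classification \cite{Tsuchiya} of Gorenstein simplices with $h^*$-polynomial $1+t^k+\cdots+t^{(v-1)k}$. There a finite group carries a subadditive height. The lowest nonzero element generates a subgroup whose cosets cut the group into blocks. A comparison of total heights turns inequalities into equalities, and the argument proceeds along a chain of subgroups. In Section~3 we apply such a comparison to the height which measures how far a translation moves a finite set. The subadditivity of this height is classical \cite{EH}. For Theorem~\ref{thm:main} the finite set is chosen by an extremal property, as in Hamidoune's method of atoms \cite{Hamidoune}. The symmetric treatment of three sets follows DeVos \cite{DeVos}, and submodularity was applied to Pollard-type inequalities in connected groups by Tao \cite{Tao}.

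Here is the plan of the paper. Section~2 introduces the defect of a triple. Section~3 treats digit sets, where the height argument takes its simplest form, and proves Theorem~\ref{thm:carries}. In Section~4 we split an extremal pair of sets into blocks and bound their number. Section~5 proves Theorem~\ref{thm:main} by descent along subgroups, and Section~6 derives Theorem~\ref{thm:pollard} and Corollary~\ref{cor:extension}. Section~7 contains examples. The only outside result used in the proofs is Kneser's theorem, and only in Section~3.

\section{Preliminaries}

This section collects the elementary properties of $R$ and $Q$. The group $G$ and its normal subgroup $H$ are fixed.

\subsection{The defect of a triple}

For a triple $(A,B,C)$ of finite sets of sizes $a,b,c$, put
\[
x=\frac{a+b-c}2,\qquad y=\frac{a+c-b}2,\qquad z=\frac{b+c-a}2 .
\]
The triple is \emph{triangular} if $x,y,z\ge0$. Its \emph{semiperimeter} is $x+y+z=(a+b+c)/2$, and its \emph{defect} is
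\[
\delta=R(A,B,C)-Q(a,b,c).
\]
One has
\begin{equation}\label{eq:Q}
Q(a,b,c)=xy+yz+zx=ab-x^2=ac-y^2=bc-z^2 .
\end{equation}
Two entries of a solution determine the third. Therefore
\begin{equation}\label{eq:trivial}
\delta\le\min\{x^2,y^2,z^2\}.
\end{equation}
In particular, a triangular triple of positive defect has $x,y,z\ge1/2$.

The number $R$ does not change when $(A,B,C)$ is replaced by
\[
(B,C,A),\qquad (B^{-1},A^{-1},C^{-1}),\qquad\text{or}\qquad (Ag,g^{-1}B,C).
\]
Since $H$ is normal, inverses and translates of separated sets are separated. Thus the three sets play symmetric roles, and we use this freely.

\begin{Lemma}\label{lem:dense}
If $A,B,C$ lie in a subgroup $\Gamma$ of finite order $n$, then $\delta\le(x+y+z-n)^2$.
\end{Lemma}

\begin{proof}
Inclusion--exclusion over the $n^2$ solutions in $\Gamma$ gives
\[
0\le R(\Gamma\setminus A,\Gamma\setminus B,\Gamma\setminus C)=n^2-n(a+b+c)+(ab+bc+ca)-R(A,B,C).
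\]
By \eqref{eq:Q}, we have $ab+bc+ca=Q(a,b,c)+(x+y+z)^2$. The assertion follows.
\end{proof}

\subsection{Deleting elements}

The next lemma allows us to discard elements which occur in few solutions.

\begin{Lemma}\label{lem:delete}
Let $(A,B,C)$ be triangular with defect $\delta>0$.
\begin{enumerate}[(i)]
\item If $u\in A$ occurs in at most $z$ solutions, then $(A\setminus\{u\},B,C)$ is triangular and has defect greater than $\delta$.
\item If $C$ is separated and $a\le c$, then $A$ has a separated subset $A_0$ such that $(A_0,B,C)$ is triangular and has defect at least $\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The deletion lowers $x$ and $y$ by $1/2$ and raises $z$ by $1/2$, so the triple stays triangular. It lowers $Q$ by $z+1/4$ and $R$ by at most $z$.

(ii) Suppose that $u\ne u'$ are elements of $A$ in the same coset of $H$. For $v\in B$, the elements $(uv)^{-1}$ and $(u'v)^{-1}$ are distinct and lie in the same coset, so they cannot both belong to $C$. Hence one of $u,u'$ occurs in at most $b/2$ solutions. Since $a\le c$, we have $b/2\le z$. Delete this element by (i), and repeat.
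\end{proof}

\section{Heights of digit sets}

In this section we prove Theorem~\ref{thm:carries}. Let $G=\ZZ/m^2\ZZ$, and let $X\subset G$ be a digit set. Define the \emph{height} of $g\in G$ by
\[
\hei(g)=|X\setminus(X+g)|=m-|X\cap(X+g)|.
\]
Then $\hei(-g)=\hei(g)$ and $\hei(g+g')\le\hei(g)+\hei(g')$. The number of carries is $\sum_{g\in X}\hei(g)$. Counting pairs of elements of $X$ gives
\begin{equation}\label{eq:total}
\sum_{g\in G}(m-\hei(g))=m^2 .
\end{equation}

The elements of height less than $m$ form the set $X-X$, which contains no nonzero multiple of $m$. Every element of prime order in $G$ is a multiple of $m$. Hence $X-X$ contains no nontrivial subgroup. In particular, its nonzero elements fall into pairs $\{g_i,-g_i\}$ with $g_i\neq -g_i$, where $1\le i\le N$. We number the pairs so that the heights $e_i=\hei(g_i)$ are nondecreasing, and we put $e_i=m$ for $i>N$.

We use Kneser's theorem \cite{Kneser}: if $S,S'$ are nonempty finite subsets of an abelian group and $L$ is the stabilizer of $S+S'$, then $|S+S'|\ge|S|+|S'|-|L|$.

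\begin{Lemma}\label{lem:subadditive}
One has $e_{i+j}\le e_i+e_j$ for all $i,j\ge1$.
\end{Lemma}

\begin{proof}
We may assume that $e_i+e_j<m$. Put $S_i=\{0,\pm g_1,\ldots,\pm g_i\}$. Every element of $S_i+S_j$ has height at most $e_i+e_j$, so $S_i+S_j\subset X-X$. This sumset contains $0$, and hence it contains its own stabilizer. The stabilizer is therefore trivial, and $|S_i+S_j|\ge2(i+j)+1$. Thus at least $i+j$ pairs have height at most $e_i+e_j$.
\end{proof}

We now compare these inequalities with the total \eqref{eq:total}. Put $E_j=e_1+\cdots+e_j$ and $\theta_j=2E_j/(j(j+1))$.

\begin{Lemma}\label{lem:averages}
One has $\theta_1\ge\theta_2\ge\cdots\ge\theta_{m-1}\ge1$. If $\theta_j=\theta_{j+1}$, then $e_{j+1}=e_1+e_j$.
\end{Lemma}

\begin{proof}
Adding the inequalities $e_{j+1}\le e_i+e_{j+1-i}$ for $1\le i\le j$ gives $je_{j+1}\le2E_j$. This is equivalent to $\theta_{j+1}\le\theta_j$, and equality forces equality in each summand. By \eqref{eq:total},
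\[
m(m-1)-E_{m-1}\le\sum_{i\ge1}(m-e_i)=\frac{m(m-1)}2 .
\]
Hence $\theta_{m-1}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carries}]
Put $n=\lfloor m/2\rfloor$ and $n'=\lfloor(m-1)/2\rfloor$, so that $n+n'=m-1$. The $m$ smallest heights in $G$ are the first $m$ terms of $0,e_1,e_1,e_2,e_2,\ldots$. By Lemma~\ref{lem:averages}, the number of carries is at least
\[
E_n+E_{n'}\ge\frac{n(n+1)}2+\frac{n'(n'+1)}2=\Bigl\lfloor\frac{m^2}4\Bigr\rfloor .
\]

Suppose that equality holds. We claim that $e_1=1$. For $m\le3$ this is the equality $E_n=1$. For $m\ge4$ we have $n'+2\le m-1$, so $\theta_{n'}=\theta_{n'+1}=\theta_{n'+2}=1$. It follows that $e_{n'+1}=n'+1$ and $e_{n'+2}=n'+2$. Lemma~\ref{lem:averages} also gives $e_{n'+2}=e_1+e_{n'+1}$, and the claim follows.

Put $g=g_1$. The set $X$ contains no full coset of $\langle g\rangle$, because $X-X$ contains no nontrivial subgroup. So $X$ is a disjoint union of maximal progressions with difference $g$, and their number is $\hei(g)=1$. Thus $X$ is a translate of $\{0,g,\ldots,(m-1)g\}$, and $g$ is a unit because $X$ is a digit set. Now $\hei(ig)=|i|$ for $|i|<m$, and all other elements have height $m$. Equality also requires $X$ to consist of $m$ elements of least height, so $X=\pm gX_m$. Conversely, the same list of heights shows that $gX_m$ has $\lfloor m^2/4\rfloor$ carries.
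\end{proof}

\section{Extremal pairs and their blocks}

For three unrelated sets, we first replace two of them by an extremal pair. The lowest elements for the height of this pair form a subgroup, and the total height bounds the number of its cosets in the pair.

Throughout this section, $\Gamma$ is a subgroup of $G$ and $C\subset\Gamma$ has $s\ge1$ elements. We also fix positive numbers $y,z\in\frac12\ZZ$ with $y+z=s$.

A \emph{pair} $U=(A_U,B_U)$ consists of two finite subsets of $\Gamma$. We regard it as a subset of the disjoint union $\Gamma\sqcup\Gamma$, so that $|U|=|A_U|+|B_U|$. We write $R(U)$ and $\delta(U)$ for the invariants of $(A_U,B_U,C)$, and we call $U$ triangular if this triple is. Join $u$ in the first copy of $\Gamma$ to $v$ in the second when $(uv)^{-1}\in C$. This defines an $s$-regular bipartite graph, and $R(U)$ is the number of edges inside $U$. Put $U_g=(A_Ug,\,g^{-1}B_U)$ for $g\in\Gamma$, and
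\begin{align*}
F^+(U)&=R(U)-z|A_U|-y|B_U|+yz,\\
F^-(U)&=R(U)-y|A_U|-z|B_U|+yz .
\end{align*}

\begin{Lemma}\label{lem:F}
Let $F$ be $F^+$ or $F^-$.
\begin{enumerate}[(i)]
\item $F(U_g)=F(U)$ and $F(U\cap V)+F(U\cup V)\ge F(U)+F(V)$.
\item $F(U)\le\delta(U)$. If $|A_U|-|B_U|=y-z$, then $F^+(U)=\delta(U)$.
\item $F(U)\le yz$. If $F(U)>0$, then $\bigl||A_U|-|B_U|\bigr|<\max\{y,z\}$.
\item If $\Gamma$ is finite and $U^c$ is the complement of $U$, then $F^{\mp}(U^c)=F^{\pm}(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By symmetry we may take $F=F^+$. Assertion (i) holds for the number of edges inside a set, and the other terms of $F$ are affine in the sizes. For (ii), expanding gives
\[
\delta(U)-F^+(U)=\Bigl(y-\frac{|A_U|+s-|B_U|}2\Bigr)^2 .
\]
For (iii), the bound $R(U)\le s\min\{|A_U|,|B_U|\}$ gives
\[
F^+(U)\le y\,(z+|A_U|-|B_U|)\qquad\text{and}\qquad F^+(U)\le z\,(y+|B_U|-|A_U|).
\]
Finally, (iv) follows from $R(U^c)=s|\Gamma|-s|U|+R(U)$.
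\end{proof}

\begin{Definition}
A pair $U$ is \emph{admissible} if $s\le|U|\le2|\Gamma|-s$, where the upper bound is void for infinite $\Gamma$. Suppose that $F^+$ is positive on some admissible pair. Let $\mu>0$ be the largest value taken by $F^+$ or $F^-$ on an admissible pair. An admissible pair of least size on which $F^+$ or $F^-$ equals $\mu$ is called \emph{extremal}.
\end{Definition}

The maximum exists because the values lie in $\frac14\ZZ$ and are bounded above. By Lemma~\ref{lem:F}, an admissible pair on which $F^+$ or $F^-$ is positive is triangular and has positive defect. In particular, both of its components are nonempty.

Fix an extremal pair $U$, and define a subadditive height on $\Gamma$ by
\[
\hei(g)=|U\setminus U_g| .
\]
The elements of height zero form a finite subgroup $K$. The set $A_U$ is a union of left cosets of $K$, and $B_U$ is a union of right cosets. Put $k=|K|$, and let $\alpha\le\beta$ be the sizes of the two components of $U$. Both are positive multiples of $k$.

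\begin{Lemma}\label{lem:gap}
One has $|U|\le|\Gamma|$. If $g\notin K$, then $\hei(g)>|U|-s$, that is, $|U\cap U_g|<s$.
\end{Lemma}

\begin{proof}
If $\Gamma$ is finite, then $U^c$ is admissible and attains $\mu$ by Lemma~\ref{lem:F}(iv). Hence $|U|\le|U^c|$, which proves the first assertion.

Suppose that $|U\cap U_g|\ge s$. Then $|U\cup U_g|\le2|\Gamma|-s$, so both the intersection and the union are admissible. By Lemma~\ref{lem:F}(i), both attain $\mu$. The minimality of $|U|$ gives $U_g=U$.
\end{proof}

Summing over $\Gamma$ turns this gap in the heights into a bound for $R(U)$.

\begin{Lemma}\label{lem:energy}
Suppose that $\beta>k$, and put $\rho=R(U)/s$. Then
\[
\rho(\rho-k)\le\frac{\alpha(\alpha-k)\,\beta(\beta-k)}{\alpha(\alpha-k)+\beta(\beta-k)} .
\]
\end{Lemma}

\begin{proof}
Count the ordered pairs of edges $(u,v),(u',v')$ inside $U$ with $uv=u'v'$. The product takes at most $s$ values, so there are at least $R(U)^2/s$ such pairs.

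Write $u=u'g$ and $v=g^{-1}v'$. Each $g\in K$ contributes $R(U)$ pairs. Each $g\notin K$ contributes at most $f(g)f'(g)$ pairs, where $f(g)=|A_U\cap A_Ug|$ and $f'(g)=|B_U\cap g^{-1}B_U|$. Put
\[
P=\sum_{g\notin K}f(g)=|A_U|(|A_U|-k),\qquad P'=\sum_{g\notin K}f'(g)=|B_U|(|B_U|-k).
\]
For every real $\lambda$,
\[
(f+f')\bigl(\lambda^2f+(1-\lambda)^2f'\bigr)-ff'=\bigl(\lambda f-(1-\lambda)f'\bigr)^2\ge0 .
\]
Since $f(g)+f'(g)<s$ for $g\notin K$ by Lemma~\ref{lem:gap}, we obtain
\[
\frac{R(U)^2}{s}\le kR(U)+s\bigl(\lambda^2P+(1-\lambda)^2P'\bigr).
\]
Take $\lambda=P'/(P+P')$ and divide by $s$.
\end{proof}

To use this bound we need a numerical lemma, in which all sizes are measured in units of $k$.

\begin{Lemma}\label{lem:numerical}
Let $a\le b$ be positive integers with $b\ge2$, and let $c$ be a real number with
\[
b-a<c\le c_0:=\min\Bigl\{\frac{a+b}2,\ 3a-b\Bigr\}.
\]
Put $Q=Q(a,b,c)$. Suppose that $R>Q$ and that $\rho=R/c$ satisfies
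\[
\rho(\rho-1)\le W:=\frac{a(a-1)\,b(b-1)}{a(a-1)+b(b-1)} .
\]
Then $R\le Q+1/4$ and $Q\ge ab/2$.
\end{Lemma}

\begin{proof}
Put $j=b-a$ and $i=2a-b=a-j$. The hypotheses give $b<2a$, so $i\ge1$ and $a\ge2$. By \eqref{eq:Q}, we have $Q=ac-(c-j)^2/4$. Define
\[
\rho_0=a-\frac{(c_0-j)^2-1}{4c_0}=\frac{Q(a,b,c_0)}{c_0}+\frac1{4c_0}.
\]
We show that $\rho>\rho_0$ if either conclusion fails, and then that this is impossible.

If $R>Q+1/4$, then $\rho>a-((c-j)^2-1)/(4c)$. The right-hand side is decreasing for $c>j$, so $\rho>\rho_0$.

If $Q<ab/2$, put $\xi=(c-j)/2$. Then $0<\xi\le a/2$, and the assumption reads $2a\xi-\xi^2<ai/2$. Hence $\xi<i/3$, and
\[
\rho>\frac Qc=a-\frac{\xi^2}{2\xi+j}>a-\frac{i^2}{3(a+b)} .
\]
The number $c_0-j=\min\{i+j/2,\,2i\}$ equals $i\ge2$ if $j=0$, and is at least $i+1/2$ if $j\ge1$. In both cases $(c_0-j)^2-1\ge2i^2/3$. Since $4c_0\le2(a+b)$, we again get $\rho>\rho_0$.

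It remains to check that $\rho_0>1$ and $\rho_0(\rho_0-1)>W$. Put $\eta=2ab/(a+b)$. The number $W$ is the minimum of $\lambda^2a(a-1)+(1-\lambda)^2b(b-1)$ over all real $\lambda$. Taking $\lambda=b/(a+b)$ gives $W\le\eta(\eta-1)/2$. We claim that
\begin{equation}\label{eq:eta}
c_0\le\frac{16}{15}\eta\qquad\text{and}\qquad\frac{Q(a,b,c_0)}{c_0}\ge\frac{11}{15}\eta .
\end{equation}
If $b\le5a/3$, then $c_0=(a+b)/2$. In this case $c_0/\eta=(a+b)^2/(4ab)\le16/15$ and $Q(a,b,c_0)/c_0=\eta-c_0/4$, so \eqref{eq:eta} holds. If $b>5a/3$, then $i<a/3$, $c_0=a+i<4a/3$, and $\eta=2a(2a-i)/(3a-i)>5a/4$. This gives the first inequality. The second follows from $Q(a,b,c_0)/c_0=a-i^2/(a+i)\ge a-i/4$ and
\[
15\Bigl(a-\frac i4\Bigr)(3a-i)-22a(2a-i)=(a-3i)\Bigl(a-\frac{5i}4\Bigr)\ge0 .
\]

By \eqref{eq:eta}, we have $\rho_0\ge11\eta/15+15/(64\eta)>1$. Therefore
\[
\rho_0(\rho_0-1)-W\ge\frac{17}{450}\eta^2-\frac7{30}\eta+\frac{11}{32}-\frac{15}{64\eta}.
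\]
The right-hand side is increasing for $\eta\ge9/2$, and it equals $1/150$ at $\eta=9/2$. There are seven pairs with $2\le a\le b<2a$ and $\eta<9/2$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
(a,b)&(2,2)&(2,3)&(3,3)&(3,4)&(3,5)&(4,4)&(4,5)\\ \hline
\rho_0&\frac{13}8&\frac{15}8&\frac73&\frac{21}8&\frac{45}{16}&\frac{49}{16}&\frac{27}8\\
\rho_0(\rho_0-1)&\frac{65}{64}&\frac{105}{64}&\frac{28}9&\frac{273}{64}&\frac{1305}{256}&\frac{1617}{256}&\frac{513}{64}\\
W&1&\frac32&3&4&\frac{60}{13}&6&\frac{15}2
\end{array}
\]
In every column $\rho_0(\rho_0-1)>W$.
\end{proof}

We can now describe the extremal pair.

\begin{Proposition}\label{prop:blocks}
At least one of the following holds:
\begin{enumerate}[(i)]
\item $s>\min\{(\alpha+\beta)/2,\ 3\alpha-\beta\}$;
\item $k<s$, $R(U)>\alpha\beta/2$, and $\delta(U)\le k^2/4$;
\item $\alpha=\beta=k\ge s$ and $K\ne\Gamma$.
\end{enumerate}
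\end{Proposition}

\begin{proof}
Suppose that (i) fails. If $\beta=k$, then $\alpha=k$ and $s\le k$. Also $K\ne\Gamma$, because $2k=|U|\le|\Gamma|$. So (iii) holds.

Let $\beta\ge2k$. By Lemma~\ref{lem:F}, we have $\beta-\alpha<s$ and $\delta(U)>0$. By Lemma~\ref{lem:energy}, we may apply Lemma~\ref{lem:numerical} with $(a,b,c)=(\alpha/k,\beta/k,s/k)$ and $R=R(U)/k^2$. It gives $\delta(U)\le k^2/4$ and $R(U)>\alpha\beta/2$. Finally, $\alpha s\ge R(U)>\alpha\beta/2\ge\alpha k$, so $k<s$.
\end{proof}

\section{Descent along subgroups}

We now prove Theorem~\ref{thm:main}. The three cases of Proposition~\ref{prop:blocks} lead, respectively, to a smaller set, to the required subgroup, and to a smaller ambient group.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\sigma\ge3/2$. Let $\omega$ be the largest value of $\min\{|L|/2,\sigma-|L|\}$ over all subgroups $L$ with $L\cap H=1$ and $|L|<\sigma$. The trivial subgroup gives $\omega\ge1/2$. Call a triple \emph{bad} if
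\begin{itemize}
\item it is triangular and has semiperimeter at most $\sigma$;
\item at least two of its sets are separated;
\item its defect is greater than $\omega^2$.
\end{itemize}
We must show that there is no bad triple.

Suppose otherwise. Choose a bad triple $(A,B,C)$ and a subgroup $\Gamma$ containing its three sets. Make this choice so that the size $s$ of the smallest set is least possible and, subject to this, so that $|\Gamma|\in\{1,2,\ldots,\infty\}$ is least possible. By symmetry we may assume that $c=s$. Let $x,y,z$ and $\delta$ be the invariants of this triple. Since $a,b\ge s$, we have
\begin{equation}\label{eq:x}
x\ge\max\{y,z\}\ge\frac s2\qquad\text{and}\qquad s\le\frac23\sigma .
\end{equation}
We use Section~4 with these $\Gamma,C,y,z$, and we put $T=(A,B)$. Then $F^+(T)=\delta$ by Lemma~\ref{lem:F}(ii).

\smallskip
\noindent\emph{Step 1: smaller pairs.}
The set $C$ is separated. Otherwise $A$ and $B$ are both separated, and Lemma~\ref{lem:delete}(ii), with the roles of the sets permuted, replaces $C$ by a proper subset. The result is a bad triple, contrary to the choice of $s$. Moreover,
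\begin{equation}\label{eq:small}
\text{no triangular pair $V$ with $\delta(V)>\omega^2$ has $|V|\le|T|$ and $\min\{|A_V|,|B_V|\}<s$.}
\end{equation}
Indeed, Lemma~\ref{lem:delete}(ii) would replace the smaller component of $V$ by a separated subset. Together with the other component and $C$, it would form a bad triple containing a set of size less than $s$.

\smallskip
\noindent\emph{Step 2: the pair $T$ is admissible.}
Otherwise $\Gamma$ has finite order $n$, and $a+b+s>2n$. Thus $n<x+y+z\le\sigma$. If $\Gamma\cap H\ne1$, then each of the two separated sets has at most $n/2$ elements, which gives $a+b+s\le2n$. So $\Gamma\cap H=1$. Now $\delta\le(\sigma-n)^2$ by Lemma~\ref{lem:dense}, and $\delta\le s^2/4\le n^2/4$ by \eqref{eq:trivial}. Hence $\delta\le\omega^2$, a contradiction.

\smallskip
\noindent\emph{Step 3: the extremal pair is a single block.}
By Step~2 there is an extremal pair $U$, and
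\[
\delta(U)\ge\mu\ge\delta>\omega^2 .
\]
Let $K,k,\alpha,\beta$ be as in Section~4. By Lemma~\ref{lem:F}(iii) and \eqref{eq:x}, the difference $j=\beta-\alpha$ satisfies $j<x$ and $j<s$.

Suppose that case (i) of Proposition~\ref{prop:blocks} holds. If $\alpha+\beta<2s$, then $\alpha<s$ and $|U|<|T|$. If $3\alpha-\beta<s$, then $2\alpha<s+j<2s$ and
\[
|U|=2\alpha+j<s+2j<s+2x=|T| .
\]
Both possibilities contradict \eqref{eq:small}.

Suppose that case (ii) holds. The group $K\cap H$ acts freely on $A_U\times B_U$ by $(u,v)\mapsto(uh,v)$. The products $uhv$ along one orbit are distinct and lie in one coset of $H$. Since $C$ is separated, each orbit contains at most one edge. Hence $R(U)\le\alpha\beta/|K\cap H|$, and $R(U)>\alpha\beta/2$ forces $K\cap H=1$. Also $k<s\le2\sigma/3$, so $\sigma-k>k/2$. It follows that $\omega\ge k/2$, which contradicts $\delta(U)\le k^2/4$.

Therefore case (iii) holds. Thus $U=(uK,Kv)$ for some $u,v\in\Gamma$, with $k\ge s$ and $K\neq\Gamma$. Replacing $(A,B,C)$ by $(u^{-1}A,Bv^{-1},vCu)$, we may assume that $U=(K,K)$. The pairs $U_g=(Kg,g^{-1}K)$, one for each right coset of $K$, partition $\Gamma\sqcup\Gamma$. We call them \emph{blocks}. There are at least two blocks, and each has size $2k\ge2s$. Put $e=|C\setminus K|$. Then
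\[
\mu=F^+(U_g)=F^-(U_g)=yz-ke .
\]
Since $\mu>0$, we obtain $e<\tau$, where $\tau:=yz/s\le s/4$.

\smallskip
\noindent\emph{Step 4: the choice of a block.}
We first show that some block meets $T$ in at least $s$ elements. Suppose not. An edge whose product lies in $K$ has both ends in one block. A block meeting $T$ in $n<s$ elements contains at most $n^2/4\le sn/4$ edges of $T$. Each element of $C\setminus K$ accounts for at most $|T|/2$ edges of $T$. Since $|T|=2x+s$, we get
\[
R(T)\le\Bigl(\frac s4+\frac\tau2\Bigr)(2x+s)=xs+yz-\Bigl(x-\frac s2\Bigr)\Bigl(\frac s2-\tau\Bigr)\le xs+yz=Q(a,b,s).
\]
This contradicts $\delta>0$.

Next we find a block $U_g$ such that
\begin{equation}\label{eq:block}
T\cap U_g\ \text{ and }\ T\cup U_g\ \text{ are both admissible.}
\end{equation}
If $\Gamma$ is infinite, the block just found will do. Let $\Gamma$ be finite. We need a block with $|T\cap U_g|\ge s$ and $|T^c\setminus U_g|\ge s$.

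The pair $T^c$ is admissible and $F^-(T^c)=\delta$. So it is triangular and $\delta(T^c)>\omega^2$. By \eqref{eq:small}, we have $|T^c|\ge2s$. The parameters of the triple formed by $T^c$ and $C$ are therefore $x',z,y$ with $x'\ge s/2$. The preceding computation applies to $T^c$, and it gives a block $U'$ with $|T^c\cap U'|\ge s$. If a block other than $U'$ meets $T$ in at least $s$ elements, we take that block. Otherwise $|T\cap U'|\ge s$, and every other block contains more than $2k-s\ge s$ elements of $T^c$. In this case we take $U'$. This proves \eqref{eq:block}.

\smallskip
\noindent\emph{Step 5: passing to $K$.}
By \eqref{eq:block}, we have $F^+(T\cup U_g)\le\mu=F^+(U_g)$. Lemma~\ref{lem:F}(i) then gives
\[
F^+(T\cap U_g)\ge F^+(T)>\omega^2 .
\]
Hence $(A_1,B_1,C)$ is a bad triple, where $A_1=Ag^{-1}\cap K$ and $B_1=gB\cap K$. The elements of $C\setminus K$ occur in no solution for this triple, so we may delete them one at a time by Lemma~\ref{lem:delete}(i). The result is a bad triple contained in $K$ whose smallest set has at most $s$ elements. Since $K$ is finite and $K\ne\Gamma$, this contradicts the choice of $s$ and $\Gamma$.
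\end{proof}

\section{Pollard's inequality and group extensions}

The remaining results of the introduction follow from Theorem~\ref{thm:main} by choosing the third set.

\begin{proof}[Proof of Theorem~\ref{thm:pollard}]
Put $a=|A|$ and $b=|B|$. By symmetry we may assume that $a\le b$. Let $C$ be the set of inverses of the elements $g$ with $r_{A,B}(g)>t$, and put $c=|C|$. The sum to be estimated is
\[
\Sigma=ab-R(A,B,C)+tc .
\]
If $c\ge a+b$, then $\Sigma\ge tc\ge t(a+b-t)$. If $c\le b-a$, then $R(A,B,C)\le ac$ gives
\[
\Sigma\ge ab-(a-t)(b-a)=t(a+b-t)+(a-t)^2 .
\]
In these cases both assertions hold, with $K$ trivial.

Otherwise $C$ is nonempty and $(A,B,C)$ is triangular. By \eqref{eq:Q},
\begin{equation}\label{eq:Sigma}
\Sigma=x^2-\delta+tc=t(a+b-t)+(x-t)^2-\delta .
\end{equation}
Apply Theorem~\ref{thm:main} with $H=1$. It gives a subgroup $K$ with $|K|<\sigma\le a+b$ and $\delta\le|K|^2/4$. This proves the second assertion.

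If $K$ is trivial, then $\Sigma\ge t(a+b-t)$, because $\Sigma$ is an integer. Suppose that $K$ is nontrivial, and put $p=p(G)$. Then $p\le|K|<\sigma$ and $\delta\le(\sigma-p)^2$. If $c\ge p$, then $\Sigma\ge tp$. Let $c<p$, and put $t'=a+b-p$. Since $\sigma=x+c$, equation \eqref{eq:Sigma} gives
\[
\Sigma\ge x^2-(\sigma-p)^2+tc=t'(p-c)+tc=t'(2x-t')+tc .
\]
If $t\le t'$, this is at least $tp$. If $t>t'$, note that $t'>x$ because $p<\sigma$. Hence $t'(2x-t')\ge t(2x-t)$, and so $\Sigma\ge t(a+b-t)$. In every case \eqref{eq:pollard} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extension}]
Put $m=[G:H]$. The three sets $X,X,X^{-1}$ are separated, and $R(X,X,X^{-1})$ is the number of pairs with product in $X$. By Theorem~\ref{thm:main}, this number is at most $(3m^2+|K|^2)/4$ for some subgroup $K$ with $K\cap H=1$. For such a subgroup, $|K|=m/[G:KH]\le m/q$.
\end{proof}

For $G=\ZZ/m^2\ZZ$ and $H=mG$ one has $q=m$. So Corollary~\ref{cor:extension} gives a second proof of the lower bound in Theorem~\ref{thm:carries}.

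\section{Examples and consequences}

We first check that the bounds are attained and that the hypothesis on separated sets is needed.

\begin{Example}[Progressions of cosets]
Let $L$ be a finite group, let $G=L\times\ZZ$ and $H=1$, and put $A=B=C=L\times\{-n,\ldots,n\}$. Then
\[
R(A,B,C)=|L|^2\,\frac{3(2n+1)^2+1}4,
\]
so the defect is $|L|^2/4$. Thus the term $|K|/2$ in Theorem~\ref{thm:main} is sharp.
\end{Example}

\begin{Example}[Dense sets]
Let $p\ge5$ be a prime, let $G=\ZZ/p\ZZ$ and $H=0$, and put $A=B=C=G\setminus\{1\}$. The complements give no solution, so equality holds in Lemma~\ref{lem:dense}. The defect is $(\sigma-p)^2$, where $\sigma-p=(p-3)/2$. Thus the term $\sigma-|K|$ is also sharp.
\end{Example}

\begin{Example}[Partially split extensions]
Let $q$ be odd, and let $L$ be a finite group of order prime to $q$. Put $G=L\times\ZZ/q^2\ZZ$ and $H=1\times q\ZZ/q^2\ZZ$. The subgroups meeting $H$ trivially are the subgroups of $L$, so the least index in Corollary~\ref{cor:extension} is $q$. The representatives $L\times X_q$ attain the proportion $3/4+1/(4q^2)$.
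\end{Example}

\begin{Example}[One separated set is not enough]
Let $G=\ZZ/4\ZZ$ and $H=2G$, and put $A=B=G$ and $C=\{0,1\}$. Then $R(A,B,C)=8$ and $Q(4,4,2)=7$, although only the trivial subgroup meets $H$ trivially.
\end{Example}

We finish with the rearrangement inequality contained in Theorem~\ref{thm:pollard}.

\begin{Proposition}
Let $A,B$ be nonempty finite subsets of a group $G$ with $|A|+|B|-1\le p(G)$. Let $I,J\subset\ZZ$ be intervals with $|I|=|A|$ and $|J|=|B|$. Then every convex function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ satisfies
\[
\sum_{g\in G}\varphi(r_{A,B}(g))\le\sum_{n\in\ZZ}\varphi(r_{I,J}(n)).
\]
In particular, if $A$ is an $m$-element subset of a torsion-free group, then $uv=u'v'$ has at most $(2m^3+m)/3$ solutions in $A$.
\end{Proposition}

\begin{proof}
On the nonnegative integers, write $\varphi(r)=\varphi(1)r+\sum_{t\ge1}\lambda_t\max\{r-t,0\}$, where the second differences $\lambda_t$ are nonnegative. The linear term contributes $\varphi(1)|A||B|$ to both sides, and the terms with $t>\min\{|A|,|B|\}$ contribute nothing. For the other $t$, Theorem~\ref{thm:pollard} gives
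\[
\sum_{g\in G}\max\{r_{A,B}(g)-t,0\}\le(|A|-t)(|B|-t),
\]
and equality holds for intervals. The last assertion is the case $\varphi(r)=r^2$.
\end{proof}

Our results bound the order of the subgroup $K$, but they do not show that it stabilizes the set of popular products. In particular, they do not contain the structural conclusions of \cite{Grynkiewicz} for abelian groups. Nor do they contain the refinement in \cite{DI} which disregards subgroups of order two when $t=2$.

\end{document}
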